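# The high-dimensional van Kampen theorem from two exact sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V\subset\mathbf C^{n+1}$ be a hypersurface with isolated singularities, transversal to the hyperplane at infinity. Libgober expressed $\pi_n(\mathbf C^{n+1}-V)$ through the monodromy and degeneration operators of a pencil of hyperplanes. We give a short proof of his theorem by applying the Wang and Gysin sequences to the manifold $f=e^w$, where $f$ is the equation of $V$. It uses no Lefschetz hyperplane theorem, no stratification theory and no local study of the singularities.

## 0. Introduction

Zariski and van Kampen (cf. [Z], [vK]) obtained the fundamental group of the complement to a plane curve by dividing the group of a generic line section by the monodromy relations of a pencil. For a hypersurface $V\subset\mathbf C^{n+1}$ as above, with $n\ge2$, the first interesting homotopy group of the complement is $\pi_n$. The main theorem of Libgober's paper [L], its Theorem 2.4, presents this group as a quotient of $\pi_n$ of a generic hyperplane section. Besides the monodromy relations there are relations given by *degeneration operators*, which are attached to the special members of the pencil.

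The proof in [L] has three stages. The lower homotopy groups are found from the Zariski–Lefschetz theorem for open varieties. A neighbourhood of each special member is then computed by cutting out a polydisk around the singular point and applying a Mayer–Vietoris sequence. A second series of Mayer–Vietoris sequences assembles these neighbourhoods.

Later treatments use variation operators. Chéniot and Libgober [CL] prove a projective version (cf. also [CE]). They take the connectivity statements from [L], and deduce the result either from Libgober's theorem or from Chéniot's homological Lefschetz theorem [C2]. Tibăr [T] and Hamm [H] treat much more general spaces, by means of Whitney stratifications, local Milnor fibrations and homotopy excision.

The present proof rests on the remark that the singular points do not belong to the complement. On the complement and on its infinite cyclic cover the pencil is a submersion. The special fibres are therefore smooth submanifolds, and a single Gysin sequence accounts for all of them. In degree $n$ this sequence is Libgober's formula. In lower degrees it gives the connectivity of the cover, which is exactly what one needs to know about the special fibres one dimension higher. So the theorem and its prerequisites come out of one induction, and the three stages above become unnecessary. Two hypotheses of [L] also drop out (Remark 2.5).

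Besides textbook algebraic topology, elimination theory and the Bertini–Sard theorem, we quote one elementary fact. It is Pham's retraction of the Fermat hypersurface onto a join of finite sets. No result of [L] is used.

Several ingredients are borrowed. The passage to the cyclic cover, the reduction of a smooth hypersurface to the Fermat one, and the use of the Wang sequence are from [L]. I recall the combination of the Gysin (Leray) and Wang sequences for a pencil, inside an induction on the dimension, from Chéniot's work on homological Lefschetz theorems [C1], [C2]. The description of the degeneration operator as a tube is in substance that of [L] and [CL, sect. 4]. The vector field in Lemma 1.2 is of the usual gradient type (cf. [B]). The contribution of this note is to run these sequences on the affine cover, where there is no base locus, so that together with the covering argument of Lemma 1.3 they give the entire proof.

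Section 1 deals with non-singular hypersurfaces and recalls the two sequences. Section 2 defines the operators and proves the theorem. Section 3 contains an example. The vanishing and divisibility theorems of [L] are separate results and are not discussed.

## 1. Preliminaries

In this section we study the cyclic cover of the complement to a non-singular hypersurface and state the exact sequences to be used. Homology has integer coefficients, and "$(-1)$-connected" means non-empty.

For a polynomial $h$ of degree $d\ge1$ on $\mathbf C^n$, $n\ge 1$, put
$$Y(h)=\{(z,w)\in\mathbf C^n\times\mathbf C:\ h(z)=e^w\}.$$
This is an infinite cyclic cover of $\mathbf C^n-\{h=0\}$, with deck transformation $T:w\mapsto w+2\pi i$.

**Definition 1.1.** We call $h$ *regular* if its homogeneous part of degree $d$ has no critical point in $\mathbf C^n-0$, and $h$ and $\nabla h$ have no common zero. Equivalently, $h$ defines a non-singular projective hypersurface transversal to the hyperplane at infinity.

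Let $\mathcal P$ be the set of regular polynomials of degree $d$. A polynomial of degree $\le d$ lies outside $\mathcal P$ exactly when the partial derivatives of its part of degree $d$, or those of its homogenization, have a common projective zero. By elimination theory this is an algebraic condition. Hence $\mathcal P$ is Zariski open in a complex vector space, and so it is connected.

**Lemma 1.2.** *The spaces $Y(h)$, $h\in\mathcal P$, form a locally trivial fibration over $\mathcal P$.*

**Proof.** Let $h_s=h+sq$, $0\le s\le1$, be a segment in $\mathcal P$. The function $\rho=|\nabla h_s|^2+|h_s|^2$ is everywhere positive. On $\mathbf C^n\times\mathbf C$ consider the differential equation
$$\frac{dz}{ds}=-\frac{q\,\overline{\nabla h_s}}{\rho},\qquad \frac{dw}{ds}=\frac{q\,\overline{h_s}}{\rho}.$$
Along a solution,
$$\frac{d}{ds}\bigl(h_s(z)e^{-w}\bigr)=e^{-w}\Bigl(q-\frac{q|\nabla h_s|^2}{\rho}-\frac{q|h_s|^2}{\rho}\Bigr)=0 .$$
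The speed of a solution is $|q|/\sqrt\rho$. For large $|z|$ we have $|q|\le C|z|^d$, and the condition on the part of degree $d$ gives $|\nabla h_s|\ge c|z|^{d-1}$, with $c>0$ independent of $s$. So the speed is $O(1+|z|)$, and all solutions exist on the whole interval $[0,1]$.

The flow therefore gives a diffeomorphism $Y(h)\to Y(h+q)$, which commutes with $T$ and depends smoothly on $q$. Letting $h+q$ run through a ball in $\mathcal P$ centred at $h$, we get a trivialization. ∎

**Lemma 1.3.** *If $h$ is a regular polynomial on $\mathbf C^n$, then $Y(h)$ is $(n-1)$-connected.*

**Proof.** By Lemma 1.2 we may take $h=g+1$, where $g=z_1^d+\dots+z_n^d$. By Pham's lemma ([P]; cf. [M, Lemma 9.2]) the hypersurface $G=\{g=1\}$ has as a deformation retract the join of $n$ sets of $d$ points. Thus $G$ is $(n-2)$-connected.

Cover $Y(h)=\{g(z)=e^w-1\}$ by the open sets
$$U_m=\{\,|\mathrm{Im}\,w-2\pi m|<2\pi\,\}=T^m(U_0),\qquad m\in\mathbf Z .$$
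Only consecutive ones intersect. In the strip $|\mathrm{Im}\,w|<2\pi$ we can write $e^w-1=w\,u(w)^d$, with $u$ holomorphic and nowhere zero. The substitution $z=u(w)y$ turns the equation of $Y(h)$ into $g(y)=w$. Hence
$$U_0\cong\{y\in\mathbf C^n:\ |\mathrm{Im}\,g(y)|<2\pi\},\qquad U_0\cap U_1\cong\{y\in\mathbf C^n:\ 0<\mathrm{Im}\,g(y)<2\pi\}.$$
The first set is star-shaped. The second is the product of $G$ and a strip, by $y\mapsto(g(y)^{-1/d}y,\ g(y))$.

So each $U_m$ is contractible and each $U_m\cap U_{m+1}$ is $(n-2)$-connected. Adding the $U_m$ one at a time, we see from the van Kampen, Mayer–Vietoris and Hurewicz theorems that every finite union of consecutive $U_m$ is $(n-1)$-connected. Any compact subset of $Y(h)$ lies in such a union. ∎

We now recall the two standard sequences.

*The Wang sequence.* Let $E$ be a locally trivial fibration with fibre $F$ over a base homotopy equivalent to a wedge of circles. Let $\Gamma_j$ be the monodromies along these circles. There is an exact sequence
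$$\bigoplus_jH_k(F)\xrightarrow{\ \sum(\Gamma_j-I)\ }H_k(F)\to H_k(E)\to\bigoplus_jH_{k-1}(F).$$
If $F$ is $(n-1)$-connected, the inclusion of the fibre therefore induces
$$H_k(E)=H_k(F)\Big/\sum_j\mathrm{Im}(\Gamma_j-I),\qquad 2\le k\le n. \tag{1.1}$$

*The Gysin sequence.* Let $Z$ be a submanifold of a manifold $M$, closed as a subset, of real codimension 2 and with trivialized normal bundle. By excision to a tubular neighbourhood $Z\times D^2$, the homology sequence of the pair $(M,M-Z)$ takes the form
$$H_{k-1}(Z)\xrightarrow{\ \tau\ }H_k(M-Z)\to H_k(M)\to H_{k-2}(Z)\xrightarrow{\ \tau\ }H_{k-1}(M-Z). \tag{1.2}$$
Here $\tau(c)=c\times\partial D^2$ is the *tube* over $c$. The tubular neighbourhood can be taken inside any given neighbourhood of $Z$.

## 2. Calculation of $\pi_n$ from a pencil

In this section we define the two kinds of operators and prove the theorem.

Let $V\subset\mathbf{CP}^{n+1}$, $n\ge1$, be a hypersurface of degree $d$ with isolated singularities, and let $H$ be the hyperplane at infinity. Consider a pencil of hyperplanes whose base locus $B$ lies in $H$ and is transversal to $V$. This means that $B$ avoids the singular points of $V$ and is transversal to its smooth part.

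Choose coordinates $(z,t)\in\mathbf C^n\times\mathbf C$ on $\mathbf C^{n+1}=\mathbf{CP}^{n+1}-H$ so that the members $L_t\neq H$ of the pencil are given by $t=\mathrm{const}$. Let $f(z,t)$ be the reduced equation of $V$, and put
$$f_t=f(\cdot,t),\qquad X=\mathbf C^{n+1}-V,\qquad X_t=X\cap L_t,\qquad Y=Y(f),\qquad Y_t=Y(f_t).$$
Since $(z,t)$ are local coordinates on $Y$, the function $t$ is a submersion $p:Y\to\mathbf C$. Its fibres are the $Y_t$.

All the $f_t$ have the same part of degree $d$, namely the equation of $V\cap B$ in $B$. By transversality it has no critical point in $\mathbf C^n-0$. So $f_t$ is regular unless $L_t$ contains a singular point of $V\cap\mathbf C^{n+1}$ or is tangent to its smooth part. By the Bertini–Sard theorem this happens for finitely many values $t_1,\dots,t_N$. Put
$$\Omega=\mathbf C-\{t_1,\dots,t_N\},\qquad Y^*=p^{-1}(\Omega),$$
and fix $t_0\in\Omega$. By Lemmas 1.2 and 1.3,
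$$p:Y^*\to\Omega\ \text{ is a locally trivial fibration with $(n-1)$-connected fibre } Y_{t_0}. \tag{2.1}$$

In the next three definitions $n\ge2$, so that $\pi_n(X_{t_0})=H_n(Y_{t_0})$ by the Hurewicz theorem.

**Definition 2.1.** Take disjoint small disks $\Delta_j$ centred at the $t_j$. Join $t_0$ to their boundaries by simple paths $\delta_j$ which run outside the disks and meet only at $t_0$. The loops $\gamma_j=\delta_j\cdot\partial\Delta_j\cdot\delta_j^{-1}$ form a *good system*. They are a basis of the free group $\pi_1(\Omega,t_0)$.

**Definition 2.2.** The *monodromy operator* $\Gamma_j$ is the automorphism of $\pi_n(X_{t_0})=H_n(Y_{t_0})$ given by the monodromy of (2.1) along $\gamma_j$.

**Definition 2.3.** Let $E_j=p^{-1}(\Delta_j-t_j)$. The *degeneration operator* is the tube map
$$\sigma_j:\ H_{n-1}(Y_{t_j})\xrightarrow{\ \tau\ }H_n(E_j)=\pi_n(X_{t_0})/\mathrm{Im}(\Gamma_j-I).$$
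The equality is (1.1), with the fibre of $E_j$ identified with $Y_{t_0}$ along $\delta_j$.

These are the operators of [L]; the comparison is made in Remark 2.6.

**Theorem 2.4.** *Let $n\ge2$. Then $\pi_1(X)=\mathbf Z$ and $\pi_k(X)=0$ for $1<k<n$. The inclusion $X_{t_0}\subset X$ induces an isomorphism of $\mathbf Z[T,T^{-1}]$-modules*
$$\pi_n(X)=\pi_n(X_{t_0})\big/\bigl(\mathrm{Im}(\Gamma_1-I),\ \mathrm{Im}\,\sigma_1,\ \dots,\ \mathrm{Im}(\Gamma_N-I),\ \mathrm{Im}\,\sigma_N\bigr), \tag{2.2}$$
*where $\mathrm{Im}\,\sigma_j$ stands for its preimage in $\pi_n(X_{t_0})$.*

**Proof.** We show by induction on $n\ge1$ that $Y$ is $(n-1)$-connected, and we obtain (2.2) in the inductive step. By (2.1) the space $Y^*$ is connected, and it is dense in $Y$. So $Y$ is connected, which settles the case $n=1$. Let $n\ge2$.

*The special fibres.* The projective hypersurface $V\cap L_{t_j}\subset L_{t_j}$ is non-singular along its hyperplane at infinity $B$. Its singular set is a projective variety missing a hyperplane, and hence is finite. By Bertini's theorem a general hyperplane of $B$ is transversal to $V\cap B$, and therefore to $V\cap L_{t_j}$. So the inductive hypothesis applies to $V\cap L_{t_j}$, and $Y_{t_j}$ is $(n-2)$-connected.

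*The fundamental group.* By (2.1), $p$ induces an isomorphism $\pi_1(Y^*)\to\pi_1(\Omega)$. Lift a small disk about $t_j$ by a local section of the submersion $p$, and let $\mu_j\subset Y^*$ be the boundary of the lifted disk. Since $p(\mu_j)$ is freely homotopic to $\gamma_j$, the loops $\mu_j$ normally generate $\pi_1(Y^*)$ and form a basis of $H_1(Y^*)$. The map $\pi_1(Y^*)\to\pi_1(Y)$ kills them. It is also onto, because $Y-Y^*$ is a submanifold of real codimension 2. Hence $\pi_1(Y)=1$.

*The homology.* Let $2\le k\le n$. Apply (1.2) to $Z=\bigcup_jY_{t_j}\subset Y$, whose normal bundle is trivialized by $dp$:
$$\bigoplus_jH_{k-1}(Y_{t_j})\xrightarrow{\ \tau\ }H_k(Y^*)\to H_k(Y)\to\bigoplus_jH_{k-2}(Y_{t_j})\xrightarrow{\ \tau\ }H_{k-1}(Y^*).$$
The last arrow is injective. Indeed, for $k>2$ its source is zero. For $k=2$ it sends the generators of the groups $H_0(Y_{t_j})=\mathbf Z$ to the basis $\mu_j$. Therefore
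$$H_k(Y)=H_k(Y^*)\Big/\sum_j\tau\bigl(H_{k-1}(Y_{t_j})\bigr). \tag{2.3}$$

For $k<n$ we have $H_k(Y^*)=0$ by (1.1). So $Y$ is $(n-1)$-connected, which completes the induction. In particular $Y$ is the universal cover of $X$. This gives the lower homotopy groups of $X$, and $\pi_n(X)=H_n(Y)$.

For $k=n$, (1.1) gives
$$H_n(Y^*)=\pi_n(X_{t_0})\Big/\sum_j\mathrm{Im}(\Gamma_j-I).$$
The map $\tau$ on $H_{n-1}(Y_{t_j})$ is $\sigma_j$ followed by $H_n(E_j)\to H_n(Y^*)$. The latter is the natural projection between two quotients of $\pi_n(X_{t_0})$, because transport along $\delta_j$ is a homotopy inside $Y^*$. Thus (2.3) is (2.2). The isomorphism is induced by the inclusion $Y_{t_0}\subset Y$, so it commutes with $T$. ∎

**Remark 2.5.** In [L] it is assumed that $V$ is transversal to $H$ and that $B$ is transversal in $H$ to $V\cap H$. This implies our hypothesis on $B$. Under our hypothesis $V$ may also be singular, or tangent to $H$, at finitely many points of $H-B$. The assumption in [L] that a special section has only one singular point is not needed either.

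**Remark 2.6.** We check that Definitions 2.2 and 2.3 give the operators of [L].

In [L] the monodromy is induced by a diffeomorphism of $X_{t_0}$ which is the identity outside a large ball. It comes from a trivialization along $\gamma_j$ which, outside the ball, extends over a disk $D$ containing all the loops. A base point outside the ball thus moves in a section of $X$ over $D$. This section lifts to $Y$, since $D$ is simply connected. Hence the monodromy of $Y_{t_0}$ is the lift of the diffeomorphism which fixes the points over the base point. By naturality of the Hurewicz map, the two actions on $\pi_n(X_{t_0})$ agree.

For the degeneration operator, [L] deletes a polydisk around the singular point. What remains of $p^{-1}(\Delta_j)$ is a product over $\Delta_j$, whose central fibre is homotopy equivalent to $Y_{t_j}$ by inclusion. A cycle $c$ of this fibre is sent to $c\times\partial\Delta_j$, read in the coinvariants through the Wang sequence. The product is a tubular neighbourhood of its central fibre, so this class is $\tau(c)$.

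For $n\ge3$ the source $H_{n-1}(Y_{t_j})$ of $\sigma_j$ is $\pi_{n-1}(X_{t_j})$, because $Y_{t_j}$ is $(n-2)$-connected. For $n=2$ it is the Alexander module of the plane curve $f_{t_j}=0$, which is the group on which formula (2.4) of [L] defines the operator.

**Remark 2.7.** For $n=1$ the counterpart of (2.2) is van Kampen's theorem. For completeness we recall its usual proof, which follows the same plan. Let $X^*$ be the part of $X$ over $\Omega$. It is a fibration by Lemma 1.2. For large $|z_0|$ the map $t\mapsto(z_0,t)$ is a section of $X$ over $D$. So $\pi_1(X^*)=\pi_1(X_{t_0})\rtimes\pi_1(\Omega)$, where $\gamma_j$ acts by its monodromy $\Gamma_j$. Putting back the connected submanifolds $X_{t_j}$ divides this group by the normal closure of their meridians, which are the lifts of the $\gamma_j$ to the section. What is left is $\pi_1(X_{t_0})$ with the relations $\Gamma_j(a)=a$.

## 3. A non-trivial degeneration operator

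This section illustrates (2.2) in a case where the monodromy relations alone are not enough.

**Example 3.1.** Let $f=z_1^d+\dots+z_n^d+t^d$ with $n,d\ge2$. The only special value is $t_1=0$. Take $t_0=1$, so that $Y_{t_0}$ is the space in the proof of Lemma 1.3. The Mayer–Vietoris sequence for the union of the even $U_m$ and the union of the odd $U_m$ gives
$$\pi_n(X_{t_0})=\bigoplus_{m\in\mathbf Z}H_{n-1}(U_m\cap U_{m+1})=\mathbf Z[T,T^{-1}]\otimes H_{n-1}(G).$$
This is a free module of rank $(d-1)^n$. The flow
$$(z,t,w)\mapsto(e^{i\theta}z,\ e^{i\theta}t,\ w+i\theta d),\qquad 0\le\theta\le2\pi,$$
shows that $\Gamma_1=T^d$. So the monodromy relations leave a free abelian group of rank $d(d-1)^n$.

On the other hand, multiplying $(z,t)$ by $e^{-w/d}$ identifies $Y$ with $\{f=1\}\times\mathbf C$. By Pham's lemma $\pi_n(X)$ has rank $(d-1)^{n+1}$. Hence $\mathrm{Im}\,\sigma_1$ has rank $(d-1)^n$. The source of $\sigma_1$ is $H_{n-1}(G\times\mathbf C)$, which is free abelian of the same rank, so $\sigma_1$ is injective.
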